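# Contrast-robust preconditioning of fictitious domain interface problems without a mesh-ratio condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feder recently constructed a contrast-robust block-diagonal preconditioner for the fictitious domain method with a distributed Lagrange multiplier. His theorem requires the background mesh to be sufficiently fine relative to the immersed mesh. We show that his preconditioner can fail without this hypothesis, and we remove the hypothesis by correcting the multiplier block. The discrete problem is unchanged. The resulting condition number is bounded independently of the contrast, the mesh sizes, their ratio and the position of the interface. The new block has linear cost if either mesh is finer than the other by a fixed factor. For comparable meshes it has a version whose stencil radius grows like the square root of the contrast, and we prove that this growth is necessary. We also treat linear elasticity and soft inclusions.

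## 1. Introduction

### 1.1 Setting

Let $\Omega_2\Subset\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be bounded connected Lipschitz polytopes, and let $\Gamma=\partial\Omega_2$. The diffusion coefficient is $\beta_2>0$ in $\Omega_2$ and $\beta_1>0$ outside. Put
$$\beta=\beta_1,\qquad \alpha=\beta_2-\beta_1,\qquad \theta=\frac{\alpha\beta}{\alpha+\beta}.$$
Except in Section 6.2, we assume $\alpha>0$. The symbols $(\cdot,\cdot)$, $\|\cdot\|$ and $|\cdot|_1$ denote the $L^2$ product, $L^2$ norm and $H^1$ seminorm on $\Omega_2$. Other domains are shown by a subscript.

The two domains carry independent, conforming, shape-regular meshes of simplices, quadrilaterals or hexahedra. Cells are closed. Each is the image of a reference cell under an affine or multilinear map that is uniformly bi-Lipschitz after scaling. Thus touching cells of one mesh have comparable diameters, and vertex patches have bounded overlap and satisfy a scaled Poincaré inequality.

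The *background mesh* of $\Omega$ is quasi-uniform, with largest diameter $h\le\frac12\operatorname{dist}(\Omega_2,\partial\Omega)$. On it, $V_h\subset H_0^1(\Omega)$ is a Lagrange space of any fixed degree, with nodes $x_i$ and nodal basis $\varphi_i$.

The *immersed mesh* of $\Omega_2$ has largest diameter $h_2$ and need not be quasi-uniform. On it, $\Lambda_h$ is the continuous $P_1$ or $Q_1$ space, with hat functions $\chi_1,\dots,\chi_m$. We assume that the $L^2$ projection $P$ onto $\Lambda_h$ satisfies
$$|Pz|_1\lesssim|z|_1\qquad(z\in H^1(\Omega_2)).\tag{P}$$
This holds for quasi-uniform meshes and for many graded ones [11, 12].

The space $V_{2,h}$ is any finite-dimensional space with $\Lambda_h\subset V_{2,h}\subset H^1(\Omega_2)$. If $V_{2,h}\ne\Lambda_h$, we also assume $\alpha\ge\beta h_2^2$.

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the two domains, the degree of $V_h$, shape regularity, background quasi-uniformity, the constant in (P), and a fixed threshold $\rho$ introduced in Section 2.

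The discretization of [2, 3], with exact integration, has the matrix
$$\mathbb A=\begin{pmatrix}\beta A_1&0&C^T\\0&\alpha A_2&-C_2^T\\C&-C_2&0\end{pmatrix}.$$
Here $A_1$ and $A_2$ are the Laplace stiffness matrices of $V_h$ and $V_{2,h}$, $C_{ki}=(\chi_k,\varphi_i)$, and $C_2$ is the analogous matrix for $V_{2,h}$. Let $M_2$ be the mass matrix of $V_{2,h}$. Let $L$ and $M$ be the stiffness and mass matrices of $\Lambda_h$, and let $D=\operatorname{diag}(D_k)$ with $D_k=(1,\chi_k)$. For a symmetric positive definite (SPD) matrix $X$, set
$$\mathbb B(X)=\operatorname{diag}\big((\beta A_1)^{-1},\ (\alpha A_2+\beta M_2)^{-1},\ X\big).$$
We write $\kappa$ for the ratio of the largest to the smallest modulus of an eigenvalue.

### 1.2 Previous results

The strongest previous theorem I know is Feder's [1]. It concerns $Q_1$ elements with $V_{2,h}=\Lambda_h$, a convex $\Omega$ and a quasi-uniform immersed mesh. It states that
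$$\kappa(\mathbb B(X_F)\mathbb A)\lesssim1,\qquad X_F=M^{-1}(\theta L+\beta M)M^{-1},$$
**provided that $h/h_2$ is below a threshold** determined by regularity, interpolation, inverse-inequality and extension constants. Elasticity and the $Q_2$–$Q_2$–$Q_1$ element are tested numerically in [1] but not analysed.

Benzi, Feder, Heltai and Mugnaioni [5, 6] prove eigenvalue bounds for ideal augmented Lagrangian preconditioners. These require solving an augmented problem that couples the whole of both meshes. They remark in [5] that it is unclear to which matrix the background Schur complement should be spectrally equivalent. Alshehri [7] studies numerically a Schur preconditioner containing a dense matrix of order $\operatorname{rank}C$. Contrast-robust saddle point methods on a single mesh are given in [8].

### 1.3 New results

Section 2 defines an explicit SPD matrix $X_*$. It involves sparse matrix products and one sparse SPD matrix $G$, indexed by a set $U$ of background nodes.

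**Theorem 1 (no mesh-ratio condition).** In the setting of Section 1.1,
$$\kappa(\mathbb B(X_*)\mathbb A)\lesssim1.$$
The bound is independent of $\beta_1$, $\beta_2$, $h$, $h_2$, the local or global mesh ratio, and the way $\Gamma$ cuts the background cells.

As usual, the first two blocks may be replaced by spectrally equivalent ones, such as multigrid cycles.

**Theorem 2 (cost).** Let $N=\dim V_h+\dim\Lambda_h$.

(a) Apart from one solve with $G$ per application, setting up and applying $X_*$ cost $O(N)$ operations.

(b) If all immersed cells have diameter at least $\rho h$, then $U$ is empty. If $h_2\le h/\rho$, then $U$ lies within distance $h$ of $\Gamma$. Whenever $U$ lies within distance $O(h)$ of $\Gamma$, factorizing and solving with $G$ cost $O(N)$, for every contrast.

(c) For every mesh ratio there is a matrix $\widetilde X$ with $X_*\le\widetilde X\le3X_*$ that needs no solve with $G$. It uses $O(\sqrt{\beta_2/\beta_1})$ products with $G$, and applying it costs $O(N+|U|\sqrt{\beta_2/\beta_1})$.

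**Theorem 3 (lower bounds).** Let $V_{2,h}=\Lambda_h$.

(a) If $\dim\Lambda_h>\dim(V_h|_{\Omega_2})$, then $\kappa(\mathbb B(X_F)\mathbb A)\gtrsim\alpha/\beta$.

(b) Let $\Omega=(-2,2)^d$ and $\Omega_2=(-\frac12,\frac12)\times(0,1)^{d-1}$. On both, use $Q_1$ elements on cubes of side $1/n$, with $n\ge5$ odd. Suppose $1\le\alpha/\beta\le n^2$. Let $b\ge1$, and let $X$ be any SPD matrix with $X_{kl}=0$ whenever the vertices $k,l$ are more than $b/n$ apart. Then
$$\kappa(\mathbb B(X)\mathbb A)^2\gtrsim b^{-1}\sqrt{\alpha/\beta}.$$

So Feder's hypothesis cannot be dropped for his preconditioner, and the stencil radius in Theorem 2(c) has optimal order. For comparable mesh sizes, the condition number is uniformly bounded, but I do not obtain linear cost uniformly in the contrast. Theorem 3(b) excludes bounded stencils there; it does not exclude every fast algorithm.

Section 6 extends Theorem 1 to variable coefficients and elasticity, and treats $\beta_2\le\beta_1$.

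We use the operator preconditioning framework of Mardal and Winther [9]. Lumped mass matrices and biorthogonal bubbles are used for preconditioning by Stevenson and van Venetië [10]. Local dual functions under a mesh-ratio condition go back to Girault and Glowinski [13]. Here we construct them in both directions between the two meshes.

## 2. Construction of the multiplier block

Let $\sigma_k=\operatorname{supp}\chi_k$ and $\ell_k=\operatorname{diam}\sigma_k$, so that $D_k\simeq\ell_k^d$. For a function $z$ on $\Omega_2$ or $\Omega$, define its vector of local averages $\bar z\in\mathbb R^m$ by
$$\bar z_k=(z,\chi_k)/D_k.$$
Write $|y|_L^2=y^TLy$ and $|y|_D^2=y^TDy$. By scaling,
$$|y|_L^2\simeq\sum_K(\operatorname{diam}K)^{d-2}\sum_{k,l\text{ vertices of }K}(y_k-y_l)^2\lesssim\sum_k\ell_k^{d-2}y_k^2,\tag{1}$$
where $K$ runs over the immersed cells.

### 2.1 Local dual functions

Let $K$ be a cell of either mesh, with shape functions $p_a$ from $V_h$ or $\Lambda_h$. There are Lipschitz functions $b_a$, supported in $K$, with
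$$(b_a,p_c)_K=|K|\delta_{ac},\qquad \operatorname{dist}(\operatorname{supp}b_a,\partial K)\gtrsim\operatorname{diam}K,\qquad \|b_a\|_\infty+\operatorname{diam}K\,\|\nabla b_a\|_\infty\lesssim1.\tag{2}$$
Indeed, transport a fixed nonnegative bump function $\eta$ from the reference cell. The Gram matrix $|K|^{-1}(\eta p_a,p_c)_K$ is uniformly positive definite. Applying its inverse to the functions $\eta p_c$ gives (2).

**Lemma 1.**

(a) For $z\in H^1(\Omega_2)$, we have $|\bar z|_D\le\|z\|$ and $|\bar z|_L\lesssim|z|_1$.

(b) Every $y\in\mathbb R^m$ has a lift $Y\in H^1(\Omega_2)$ with $\bar Y=y$, $\|Y\|\lesssim|y|_D$ and $|Y|_1\lesssim|y|_L$.

*Proof.* (a) Cauchy–Schwarz gives $D_k\bar z_k^2\le(z^2,\chi_k)$; sum over $k$. If $z_K$ is the mean of $z$ on a cell $K\subset\sigma_k$, the patch Poincaré inequality gives $|\bar z_k-z_K|\lesssim\ell_k^{1-d/2}|z|_{1,\sigma_k}$. Now use (1).

(b) By (2), for each $k$ there is a function $b^k$, supported in one cell of $\sigma_k$, with
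$$\overline{b^k}=e_k,\qquad \|b^k\|^2\lesssim\ell_k^d,\qquad |b^k|_1^2\lesssim\ell_k^{d-2}.$$
Put $q=\sum_k y_k\chi_k$ and $Y=q+\sum_k(y_k-\bar q_k)b^k$. Then $\bar Y=y$. Moreover, $|y_k-\bar q_k|\le\max_l|y_k-y_l|$, where $l$ runs over the vertices in $\sigma_k$. Both bounds follow from (1) and bounded overlap. ∎

**Lemma 2.** There is $\rho_0\ge1$, depending only on the mesh regularity constants and the degree, with the following properties.

(a) Suppose all background cells meeting $\sigma_k$ have diameter at most $\ell_k/\rho_0$. Then there is $\zeta_k\in V_h$, supported in $\sigma_k$, with $\bar\zeta_k=e_k$ and $|\zeta_k|_{1,\Omega}^2\lesssim\ell_k^{d-2}$.

(b) Let $x_i$ be a node of a background cell $T\subset\overline\Omega_2$. Suppose all immersed cells meeting $T$ have diameter at most $h/\rho_0$. Then there is $\psi_i\in\Lambda_h$, supported in $T$, with
$$(\psi_i,v)=v(x_i)\quad(v\in V_h),\qquad(\psi_i,1)=1,\qquad\|\psi_i\|\lesssim h^{-d/2}.$$

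*Proof.* In (a), let $K$ be an immersed cell of $\sigma_k$. In (b), let $K=T$. In both cases, the cells of the other mesh that meet $K$ have diameter at most $\varepsilon\operatorname{diam}K$, with $\varepsilon\lesssim1/\rho_0$.

Let $\tilde b_a$ be the lowest-order nodal interpolant, on the other mesh, of the function $b_a$ from (2). For small $\varepsilon$ it is supported in $K$. It obeys the last bound in (2), and $\|\tilde b_a-b_a\|_\infty\lesssim\varepsilon$. Hence the matrix $|K|^{-1}(\tilde b_a,p_c)_K$, which has fixed size, equals $I+O(\varepsilon)$.

For large $\rho_0$ its inverse has norm at most 2. Bounded linear combinations of the $\tilde b_a$ therefore satisfy the first identity in (2) exactly. Multiply the appropriate one by $D_k/|K|$ in (a), and by $1/|K|$ in (b). In (b), $(\psi_i,1)=1$ because the shape functions sum to one. ∎

### 2.2 Definition

Fix any $\rho\ge\rho_0$, and make the following definitions.

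- $\mathcal C=\{k:\ell_k\ge\rho h\}$. The function $\zeta_k$ exists for every $k\in\mathcal C$.
- $Z$ is the diagonal matrix with $Z_{kk}=0$ for $k\in\mathcal C$ and $Z_{kk}=1$ otherwise.
- $\mathcal N$ is the set of background nodes $i$ such that $\operatorname{supp}\varphi_i$ meets some $\sigma_k$ with $k\notin\mathcal C$.
- A node $i\in\mathcal N$ is *resolved* if it satisfies the hypothesis of Lemma 2(b) with $\rho$ in place of $\rho_0$.
- $U$ is the set of the remaining nodes of $\mathcal N$.

For resolved $i$, take $\psi_i$ from Lemma 2(b). For $i\in U$, take a plain local average:
$$\psi_i=\frac{\sum_{k\in I_i}\chi_k}{\sum_{k\in I_i}D_k},\qquad I_i=\{k:\sigma_k\cap B(x_i,2h)\ne\emptyset\}.$$
For all $i\in\mathcal N$, with a fixed constant $c_1\ge2$,
$$(\psi_i,1)=1,\qquad\|\psi_i\|\lesssim h^{-d/2},\qquad\operatorname{supp}\psi_i\subset B_i:=B(x_i,c_1h).\tag{3}$$

To check this for $i\in U$, choose $k_0\notin\mathcal C$ and $x\in\sigma_{k_0}$ with $|x-x_i|\le h$. The function $\sum_k\ell_k\chi_k$ has bounded gradient, so it is uniformly Lipschitz on the Lipschitz domain $\Omega_2$. It is comparable to $\ell_k$ on $\sigma_k$. Thus $\ell_k\lesssim\ell_{k_0}+h\lesssim h$ for $k\in I_i$, which gives the support bound. Also $\sum_{k\in I_i}D_k\ge|B(x,h)\cap\Omega_2|\gtrsim h^d$. Hence $0\le\psi_i\lesssim h^{-d}$, and the norm bound follows from $(\psi_i,1)=1$.

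Write $\psi_i=\sum_k\psi_{ik}\chi_k$, and define $J:\mathbb R^m\to\mathbb R^{\mathcal N}$ by $(Jy)_i=\sum_k\psi_{ik}D_ky_k$. Then
$$(J\bar z)_i=(z,\psi_i).$$
All columns of $ZD^{-1}C$ outside $\mathcal N$ vanish. Let $E$ and $E_U$ consist of its columns in $\mathcal N$ and in $U$, respectively. Set $F=Z-EJ$ and
$$R(y)=\min_{\xi\in\mathbb R^U}\Big\{\beta h^{d-2}|\xi|^2+\alpha\,|Fy-E_U\xi|_L^2\Big\}.\tag{4}$$
The multiplier block is defined by
$$(Dy)^TX_*(Dy)=\Psi(y):=\theta|y|_L^2+\beta|y|_D^2+R(y).\tag{5}$$
Explicitly, with $G=\beta h^{d-2}I+\alpha E_U^TLE_U$,
$$X_*=D^{-1}\Big[\theta L+\beta D+F^T\big(\alpha L-\alpha^2LE_UG^{-1}E_U^TL\big)F\Big]D^{-1}.$$

The first two terms are a mass-lumped form of $X_F$. The correction assigns the stiffness $\alpha$ to the part of $y$ that the background space cannot reproduce.

## 3. Proof of Theorem 1

### 3.1 Reduction to a minimization problem

Let $B=(C,\,-C_2)$. It is surjective because $\Lambda_h\subset V_{2,h}$. We use the following standard form of Brezzi's theory.

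**Lemma 3.** Let $\widehat A$ be SPD, and put $S=B\widehat A^{-1}B^T$. Let $A$ be symmetric, with $-\widehat A\le A\le\widehat A$ and $x^TAx\ge\gamma\,x^T\widehat Ax$ on $\ker B$, where $0<\gamma\le1$. If $X\simeq S^{-1}$, then
$$\kappa\left(\begin{pmatrix}\widehat A^{-1}&0\\0&X\end{pmatrix}\begin{pmatrix}A&B^T\\B&0\end{pmatrix}\right)\lesssim\gamma^{-1}.$$

*Proof.* Passing to an equivalent norm changes singular values by bounded factors, so we may take $X=S^{-1}$. Split the primal space into $\ker B$ and its $\widehat A$-orthogonal complement. In suitable orthonormal bases, the preconditioned operator is
$$\begin{pmatrix}a_{00}&a_{01}&0\\a_{10}&a_{11}&I\\0&I&0\end{pmatrix},\qquad\|(a_{ij})\|\le1,\quad a_{00}\ge\gamma I.$$
Its norm is at most 2. Solving the third, first and second rows, in that order, bounds its inverse by $O(1/\gamma)$. ∎

Take $\widehat A=\operatorname{diag}(\beta A_1,\alpha A_2+\beta M_2)$ and $A=\operatorname{diag}(\beta A_1,\alpha A_2)$. If $(v,w)\in\ker B$, then $Pw=Pv$, so
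$$\beta\|w\|^2\le\beta\|v\|^2+\beta\|w-Pw\|^2\lesssim\beta|v|_{1,\Omega}^2+\alpha|w|_1^2.\tag{6}$$
Here $w=Pw$ if $V_{2,h}=\Lambda_h$. Otherwise we use $\|w-Pw\|\lesssim h_2|w|_1$ and $\beta h_2^2\le\alpha$. Thus $\gamma\gtrsim1$.

The number $g^TS^{-1}g$ is the minimum of $x^T\widehat Ax$ subject to $Bx=g$. After changing the sign of $w$, this says
$$(Dy)^TS^{-1}(Dy)=\Phi(y):=\min_{\substack{v\in V_h,\ w\in V_{2,h}\\ \bar v+\bar w=y}}\Big\{\beta|v|_{1,\Omega}^2+\alpha|w|_1^2+\beta\|w\|^2\Big\}.\tag{7}$$
It remains to prove $\Phi\simeq\Psi$. When bounding $\Phi$ from above, we may use any $w\in H^1(\Omega_2)$: the function $Pw$ has the same averages, and (P) controls its energy.

### 3.2 Two estimates

Since $\ell_k\ge h$ on $\mathcal C$, Lemma 1(a) and (1) give, for $z\in H^1(\Omega_2)$,
$$\sum_{k\in\mathcal C}\ell_k^{d-2}\bar z_k^2\lesssim h^{-2}\|z\|^2,\qquad|Z\bar z|_L^2\lesssim|z|_1^2+h^{-2}\|z\|^2.\tag{8}$$

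Let $I_h:H_0^1(\Omega)\to V_h$ be a Scott–Zhang operator [14]. It satisfies
$$|I_hY|_{1,\Omega}^2+\sum_T(\operatorname{diam}T)^{-2}\|Y-I_hY\|_T^2\lesssim|Y|_{1,\Omega}^2.\tag{9}$$
Define $\Pi Y\in V_h$ to have the nodal value $(Y,\psi_i)$ for $i\in\mathcal N$, and $(I_hY)(x_i)$ at all other nodes. Then $Z\overline{\Pi Y}=EJ\bar Y$, and therefore
$$F\bar Y=Z\,\overline{(Y-\Pi Y)}.\tag{10}$$

**Lemma 4.** For $Y\in H_0^1(\Omega)$, we have $|\Pi Y|_{1,\Omega}+h^{-1}\|Y-\Pi Y\|_\Omega\lesssim|Y|_{1,\Omega}$.

*Proof.* Extend $Y$ by zero. Let $a_i$ be its mean on $B_i$, and let $T_i\subset B_i$ be a background cell containing $x_i$. By (3) and the Poincaré inequality on a ball,
$$|(Y,\psi_i)-a_i|\lesssim h^{-d/2}\|Y-a_i\|_{B_i}\lesssim h^{1-d/2}|Y|_{1,B_i}.$$
By an inverse estimate,
$$|(I_hY)(x_i)-a_i|\lesssim h^{-d/2}\|I_hY-Y\|_{T_i}+h^{1-d/2}|Y|_{1,B_i}.$$
The balls have bounded overlap. With (9), the nodal values $\delta_i$ of $\Pi Y-I_hY$ therefore satisfy $h^{d-2}\sum_i\delta_i^2\lesssim|Y|_{1,\Omega}^2$. This sum controls both $|\Pi Y-I_hY|_{1,\Omega}^2$ and $h^{-2}\|\Pi Y-I_hY\|_\Omega^2$. Apply (9) once more. ∎

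### 3.3 The bound $\Psi\lesssim\Phi$

Let $(v,w)$ attain the minimum in (7). Since $\theta\le\min(\alpha,\beta)$, Lemma 1(a) and the Poincaré inequality give
$$\theta|y|_L^2+\beta|y|_D^2\lesssim\Phi(y).\tag{11}$$
The form $R$ is quadratic and nonnegative, so $R(y)\le2R(\bar v)+2R(\bar w)$.

By Lemma 2(b), the function $v-\Pi v\in V_h$ vanishes at every resolved node. Let $\xi$ be its vector of nodal values on $U$. Then (10) gives the exact identity $F\bar v=E_U\xi$. The term with the factor $\alpha$ in (4) therefore vanishes, and
$$R(\bar v)\le\beta h^{d-2}|\xi|^2\lesssim\beta h^{-2}\|v-\Pi v\|_\Omega^2\lesssim\beta|v|_{1,\Omega}^2.$$

No background cell meets both $\overline\Omega_2$ and $\partial\Omega$, so $\sum_i\varphi_i=1$ on $\Omega_2$. Together with $(\psi_i,1)=1$, this shows that $F$ annihilates constant vectors. Extend $w$ minus its mean to $Y\in H_0^1(\Omega)$, with $|Y|_{1,\Omega}\lesssim|w|_1$. Taking $\xi=0$ and using (10), (8) and Lemma 4, we obtain
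$$R(\bar w)\le\alpha|F\bar Y|_L^2\lesssim\alpha\big(|Y-\Pi Y|_1^2+h^{-2}\|Y-\Pi Y\|^2\big)\lesssim\alpha|w|_1^2.$$
Hence $\Psi\lesssim\Phi$.

### 3.4 The bound $\Phi\lesssim\Psi$

Let $Y$ be the lift of $y$ from Lemma 1(b). If $\alpha\le\beta$, then $\theta\ge\alpha/2$, and the choice $v=0$, $w=Y$ gives
$$\Phi(y)\lesssim\theta|y|_L^2+\beta|y|_D^2.\tag{12}$$

Now let $\alpha>\beta$, so that $\theta>\beta/2$. Extend $Y$ to $H_0^1(\Omega)$ with $\beta|Y|_{1,\Omega}^2\lesssim\Psi(y)$. Let $\xi$ attain the minimum in (4), and put
$$v_0=\Pi Y+\sum_{i\in U}\xi_i\varphi_i,\qquad z=Y-v_0.$$
Lemma 4 and scaling give
$$\beta|v_0|_{1,\Omega}^2+\beta h^{-2}\|z\|^2\lesssim\beta|Y|_{1,\Omega}^2+\beta h^{d-2}|\xi|^2\lesssim\Psi(y).\tag{13}$$

Correct the averages on $\mathcal C$ by setting $v=v_0+\sum_{k\in\mathcal C}\bar z_k\zeta_k$. By Lemma 2(a), bounded overlap, (8) and (13), we have $\beta|v|_{1,\Omega}^2\lesssim\Psi(y)$. By (10),
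$$y-\bar v=Z\bar z=Fy-E_U\xi.$$
Let $w$ be the lift of this vector. Then $\bar v+\bar w=y$, and
$$\alpha|w|_1^2\lesssim\alpha|Fy-E_U\xi|_L^2\le R(y),\qquad\beta\|w\|^2\lesssim\beta|Z\bar z|_D^2\le\beta\|z\|^2\lesssim\Psi(y).$$
Thus $\Phi\lesssim\Psi$. We have shown $X_*\simeq S^{-1}$, and Lemma 3 proves Theorem 1. ∎

### 3.5 The regime of Feder's theorem

The same proof also weakens the hypotheses needed for the uncorrected block.

**Corollary.** Let the background mesh be merely shape regular. Suppose that, for every $k$, the background cells meeting $\sigma_k$ have diameter at most $\ell_k/\rho_0$. Then $\kappa(\mathbb B(X)\mathbb A)\lesssim1$ both for $X=D^{-1}(\theta L+\beta D)D^{-1}$ and for $X=X_F$.

*Proof.* Lemma 2(a) does not use quasi-uniformity. Take $\mathcal C=\{1,\dots,m\}$, so that $Z=0$, $R=0$ and $\Pi=I_h$. Estimates (11) and (12) are unchanged. For $\alpha>\beta$, the construction in Section 3.4 has $w=0$, and (9) gives directly
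$$\sum_k\ell_k^{d-2}\bar z_k^2\lesssim\sum_k\ell_k^{-2}\|Y-I_hY\|_{\sigma_k}^2\lesssim|Y|_{1,\Omega}^2.$$
This proves the first claim.

For the second, $(Dy)^TX_F(Dy)=\theta|q|_1^2+\beta\|q\|^2$, where $q\in\Lambda_h$ is determined by $\bar q=y$. We have $q=PY$ for the lift $Y$ of $y$. Lemma 1 and (P) give $|q|_1\simeq|y|_L$ and $\|q\|\simeq|y|_D$. ∎

## 4. Proof of Theorem 2

We take as given the matrix $C$ and the incidences between the two meshes that are needed to assemble it.

**(a)** Each row of $E$ has $O(1)$ nonzero entries, since $\ell_k<\rho h$ outside $\mathcal C$. Each column of $J$ has $O(1)$ nonzero entries, by (3). Each $\psi_i$ is computed in time proportional to the number of immersed vertices in $B_i$, using at most one inversion of a matrix of fixed size. We apply $F$ in the factored form $Z-EJ$.

Each nonzero entry of $L$ contributes $O(1)$ terms to $G$. Finally, $G_{ij}\ne0$ implies $|x_i-x_j|\lesssim h$, so $G$ has $O(|U|)$ nonzero entries.

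**(b)** In the first case, $\mathcal C$ contains every vertex and $\mathcal N$ is empty. Suppose next that $h_2\le h/\rho$. If $i\in\mathcal N$ and $\operatorname{dist}(x_i,\Gamma)>h$, then $\operatorname{supp}\varphi_i\subset\Omega_2$, so $i$ is resolved.

Now let $U$ lie within $O(h)$ of $\Gamma$. We use nested dissection [15]. Choose Cartesian axes none of which is normal to a facet of $\Gamma$. Subdivide a cube containing $\Omega$ dyadically, down to side comparable to $h$.

There are $O(r^{1-d})$ cubes of side $r$ that meet $U$. By transversality, a coordinate slab of width $O(h)$ contains $O((r/h)^{d-2})$ nodes of $U$ within distance $O(h)$ of such a cube.

Process the cubes from small to large. At each cube, eliminate the remaining unknowns all of whose neighbours in $G$ lie in that cube. The unknowns involved at this step lie within $O(h)$ of the boundaries of the cube's children. The dense frontal matrix thus has order $O((r/h)^{d-2})$. The total work is at most a constant times
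$$\sum_{r\text{ dyadic},\ h\lesssim r\lesssim1}r^{1-d}(r/h)^{3(d-2)}.$$
This is $O(h^{-1})$ for $d=2$ and $O(h^{-3})$ for $d=3$, hence $O(N)$. The triangular solves cost no more.

**(c)** Write $G=\beta h^{d-2}(I+H)$, where $H\ge0$. Applying (8) to $z=\sum_{i\in U}\xi_i\varphi_i$ gives $\|H\|\lesssim\alpha/\beta$. Choose an odd integer $n\lesssim\sqrt{1+\alpha/\beta}$ with $n^2\ge\|H\|$. With $T_n$ the Chebyshev polynomial, put
$$r(t)=(-1)^{(n-1)/2}\,\frac{T_n(\sqrt t/n)}{\sqrt t}.$$
This polynomial is familiar from smoothed aggregation [16]. It has degree $(n-1)/2$, it satisfies $r(0)=1$, and its zeros are positive. Hence $r(-1)\ge1$. On $[0,n^2]$ we have $r(t)^2\le1$ and $t\,r(t)^2\le1$.

The minimizer in (4) is $\xi_*=\alpha G^{-1}E_U^TLFy$. Set
$$\tilde\xi=\big(I-r(H)/r(-1)\big)\xi_*.$$
The polynomial $1-r(t)/r(-1)$ is divisible by $1+t$. So $\tilde\xi$ is obtained from $y$ by $O(n)$ products with $G$ and no solve.

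Let $\widetilde R(y)$ be the value at $\tilde\xi$ of the functional in (4). Then
$$0\le\widetilde R(y)-R(y)=\beta h^{d-2}\,\frac{\xi_*^T(I+H)\,r(H)^2\,\xi_*}{r(-1)^2}\le2\beta h^{d-2}|\xi_*|^2\le2R(y).$$
Define $\widetilde X$ by (5) with $\widetilde R$ in place of $R$. Applying it requires the linear map $y\mapsto\tilde\xi$, its transpose, and $O(N)$ further operations. ∎

## 5. Proof of Theorem 3

For an SPD matrix $\mathbb B$, the extreme moduli of the eigenvalues of $\mathbb B\mathbb A$ are the extreme values of
$$\|\mathbb Ax\|_{\mathbb B}\,/\,\|x\|_{\mathbb B^{-1}}.\tag{14}$$
We identify finite element functions with their coefficient vectors.

**(a)** By the dimension hypothesis, some nonzero $\mu\in\Lambda_h$ is orthogonal to $V_h|_{\Omega_2}$. In particular $(\mu,1)=0$. Let $w\in\Lambda_h$ be the solution of $\alpha Lw=M\mu$ with mean zero. For $x=(0,w,\mu)$ we have $\mathbb Ax=(0,0,-Mw)$.

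Put $Q=\theta L+\beta M$, so that $w^TQw\lesssim\beta|w|_1^2$. With $\mathbb B=\mathbb B(X_F)$,
$$\|\mathbb Ax\|_{\mathbb B}^2=w^TQw,\qquad\|x\|_{\mathbb B^{-1}}^2\ge\mu^TMQ^{-1}M\mu\ge\frac{(\mu,w)^2}{w^TQw}=\frac{\alpha^2|w|_1^4}{w^TQw}.$$
So the smallest modulus is $O(\beta/\alpha)$. Vectors of the form $(v,0,0)$ show that the largest is at least 1.

**(b)** Write $s=1/n$, $\tau=\alpha/\beta$ and $\kappa=\kappa(\mathbb B(X)\mathbb A)$. Let $S$ be as in Section 3.1, so that
$$\mu^TS\mu=\sup_{v\in V_h}\frac{(\mu,v)^2}{\beta|v|_{1,\Omega}^2}+\sup_{w\in\Lambda_h}\frac{(\mu,w)^2}{\alpha|w|_1^2+\beta\|w\|^2}.\tag{15}$$
At $x=(0,0,\mu)$, the square of (14) is $\mu^TS\mu/\mu^TX^{-1}\mu$. Hence, for some $a>0$,
$$aS^{-1}\le X\le a\kappa^2S^{-1}.\tag{16}$$

*Step 1: the coupling in the first coordinate.* Since $n$ is odd, the two grids are shifted by half a cell in the direction $x_1$. Let $\chi^0,\dots,\chi^n$ be the one-dimensional immersed hats in that direction. Let $\varphi^j$, $-1\le j\le n$, be the one-dimensional background hat centred at $-\frac12+(j+\frac12)s$.

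The average of $\mu\in\Lambda_h$ over $(x_2,\dots,x_d)$ has the form $\sum_{j=0}^n\mu_j\chi^j$. Put $\mu_{-1}=\mu_{n+1}=0$, and define
$$t_j=\mu_j+\mu_{j+1},\qquad z_j=(\mu,\varphi^j)\qquad(-1\le j\le n).$$
Direct integration gives
$$\frac{48}{s}z_j=\begin{cases}5\mu_0+\mu_1=4t_{-1}+t_0,&j=-1,\\18\mu_0+23\mu_1+\mu_2=-4t_{-1}+22t_0+t_1,&j=0,\\ \mu_{j-1}+23\mu_j+23\mu_{j+1}+\mu_{j+2}=t_{j-1}+22t_j+t_{j+1},&1\le j\le n-2,\end{cases}\tag{17}$$
and the mirror images of the first two lines for $j=n$ and $j=n-1$. The symmetric part of this matrix acting on $t$ is diagonally dominant with margin $5/2$. Hence $|z|\gtrsim s|t|$.

*Step 2: functionals supported on one plane.* In (15), take $v=\sum_jz_j\varphi^j$ times a fixed-width finite element cutoff in the other variables, equal to 1 on $(0,1)^{d-1}$. Then $(\mu,v)=|z|^2$ and $|v|_{1,\Omega}^2\lesssim s^{-1}|z|^2$.

Take also $w=\sum_j\mu_j\chi^j$. Then $(\mu,w)\simeq s\sum_j\mu_j^2$, and the second denominator in (15) is $O(\alpha s^{-1}\sum_j\mu_j^2)$. Therefore
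$$\mu^TS\mu\gtrsim\beta^{-1}s^3\Big(|t|^2+\tau^{-1}\sum_i\mu_i^2\Big).$$
On the other hand,
$$\mu_j^2=\sum_{i=-1}^{j-1}t_i(\mu_{i+1}-\mu_i)\le2|t|\Big(\sum_i\mu_i^2\Big)^{1/2}\le\sqrt\tau\Big(|t|^2+\tau^{-1}\sum_i\mu_i^2\Big).$$
Let $g_j\in\mathbb R^m$ represent the functional $\mu\mapsto\mu_j$. It is supported on the $j$th plane of vertices. The last two estimates give
$$g_j^TS^{-1}g_j\lesssim\beta n^3\sqrt\tau.\tag{18}$$

*Step 3: an oscillating multiplier.* Let $\nu=\sum_j\nu_j\chi^j$ with $\nu_j=(-1)^j\min(j,n-j)$. Then $\sum_j\nu_j^2\simeq n^3$. The function $\nu$ is odd in $x_1$, so $(\nu,1)=0$.

For $\mu=\nu$, the sequence $t_j$ consists of two alternating runs of $\pm1$ and three zeros. Its partial sums are thus $O(1)$. By (17), the partial sums of $z_j$ are $O(s)$. Also $\sum_jz_j=(\nu,1)=0$.

For $v\in V_h$, let $v_j$ be the coefficient of $\varphi^j$ in its average over $(0,1)^{d-1}$. Summation by parts gives
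$$|(\nu,v)|=\Big|\sum_jz_jv_j\Big|\lesssim s\sum_j|v_{j+1}-v_j|\lesssim s|v|_{1,\Omega}.$$
The primitive $\int_{-1/2}^{x_1}\nu$ vanishes at both ends. It is $O(s)$ at the vertices and $O(1)$ everywhere, because $|\nu|\le n$. Integration by parts gives $|(\nu,w)|\lesssim|w|_1$. By (15) and $\tau\le n^2$,
$$\nu^TS\nu\lesssim s^2/\beta+1/\alpha\lesssim1/\alpha.$$
For $g=\sum_j\nu_jg_j$, it follows that
$$g^TS^{-1}g\ge\frac{(g^T\nu)^2}{\nu^TS\nu}\gtrsim\alpha n^6.\tag{19}$$

*Step 4: locality.* We have $g_i^TXg_j=0$ for $|i-j|>b$. Cauchy–Schwarz in the $X$ inner product, with (16), (18) and (19), gives
$$a\,\alpha n^6\lesssim g^TXg\le(2b+1)\sum_j\nu_j^2\,g_j^TXg_j\lesssim a\kappa^2\,b\,\beta n^6\sqrt\tau.$$
Thus $\kappa^2\gtrsim\sqrt\tau/b$. ∎

## 6. Extensions

### 6.1 Variable coefficients and elasticity

**Theorem 4.** Replace the two diagonal forms in $\mathbb A$ by symmetric forms with
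$$a_1(v,v)\simeq\beta\|\mathcal Dv\|_\Omega^2,\qquad a_2(w,w)\simeq\alpha\|\mathcal Dw\|^2.$$
Here $\mathcal D$ is either the gradient of scalar fields or the symmetric gradient $\varepsilon$ of vector fields. Use the inverses of the matrices of $a_1$ and $a_2+\beta(\cdot,\cdot)$ as the first two blocks, and $X_*$ on each component as the third. Then the condition number is bounded as in Theorem 1, with a constant that also depends on the two equivalences.

This covers compressible elasticity with a clamped outer boundary, for both the $Q_1$–$Q_1$–$Q_1$ and the $Q_2$–$Q_2$–$Q_1$ element.

*Proof.* For $\mathcal D=\nabla$, all forms in Section 3.1 change by bounded factors.

For $\mathcal D=\varepsilon$, Korn's first inequality gives $a_1(v,v)\simeq\beta|v|_{1,\Omega}^2$. Write $w=w_0+r$, where $r$ is the $L^2$ projection of $w$ onto the rigid motions. Korn's second inequality gives $\|w_0\|+|w_0|_1\lesssim\|\varepsilon(w)\|$. Since $r\in\Lambda_h^d$, we have $\|w-Pw\|\lesssim h_2\|\varepsilon(w)\|$. So (6) holds with $\|\varepsilon(w)\|$ in place of $|w|_1$.

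Let $\Phi_\varepsilon$ be the minimum (7) for the new energy, and let $\Phi$ be the sum of the scalar minima over the components. Clearly $\Phi_\varepsilon\lesssim\Phi$. For $\alpha\le\beta$, the converse follows from $|w|_1\lesssim\|\varepsilon(w)\|+\|w\|$.

For $\alpha>\beta$, multiply $r$ by a fixed cutoff that equals 1 on all background cells meeting $\overline\Omega_2$, and interpolate. This gives $v_r\in V_h^d$ with $v_r=r$ on $\Omega_2$ and $|v_r|_{1,\Omega}\lesssim\|w\|$. If $(v,w)$ is the minimizer for $\Phi_\varepsilon(y)$, then $(v+v_r,w_0)$ is admissible for $\Phi(y)$ and has energy $O(\Phi_\varepsilon(y))$.

So $\Phi_\varepsilon\simeq\Phi\simeq\Psi$, and Lemma 3 applies. ∎

### 6.2 Soft inclusions

The case $\beta_2\le\beta_1$ is excluded in [1]. The known stability result [3] requires $h_2$ to be small relative to a dimension-dependent power of $h$; see the summary in [4]. Both [1] and [4] mention numerical evidence that the restriction $\beta_2>\beta_1$ might be relaxed. For the present $L^2$ coupling with $V_{2,h}=\Lambda_h$, it can be relaxed but not removed.

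**Theorem 5.** Let $V_{2,h}=\Lambda_h$ and $0<\beta_2\le\beta_1$. Define
$$\omega=\max_{0\ne v\in V_h}\frac{|Pv|_1^2}{|v|_{1,\Omega}^2},\qquad\gamma=1-\Big(1-\frac{\beta_2}{\beta_1}\Big)\omega,$$
$$\mathbb B_0=\operatorname{diag}\big((\beta A_1)^{-1},\ \beta^{-1}(L+M)^{-1},\ \beta D^{-1}(L+D)D^{-1}\big).$$

(a) If $\gamma>0$, then $\kappa(\mathbb B_0\mathbb A)\lesssim1/\gamma$. If $\gamma=0$, then $\mathbb A$ is singular.

(b) We have $\omega\lesssim1$ and $\omega\le1+O(\sqrt{h_2/h})$. Consequently there is $c>0$ such that $\gamma\ge\frac12$ for all mesh ratios when $\beta_2\ge(1-c)\beta_1$, and $\gamma\ge\beta_2/(2\beta_1)$ when $h_2/h\le c(\beta_2/\beta_1)^2$.

(c) Fix any immersed mesh with an interior vertex. For all sufficiently small $h$, we have $\omega>1$. Thus $\mathbb A$ is singular at the positive value $\beta_2=(1-1/\omega)\beta_1$.

*Proof.* (a) Use Lemma 3 with $\widehat A=\beta\operatorname{diag}(A_1,L+M)$. Since $|\alpha|\le\beta$, we have $-\widehat A\le A\le\widehat A$. Estimates (11) and (12), with $\alpha$ replaced by $\beta$, show that the third block of $\mathbb B_0$ is equivalent to $S^{-1}$.

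On $\ker B$ we have $w=Pv$. The energy there is at least $\gamma\beta|v|_{1,\Omega}^2$, and the squared $\widehat A$-norm is $O(\beta|v|_{1,\Omega}^2)$ by (P). This proves the bound.

If $\gamma=0$, the energy is semidefinite on $\ker B$ and vanishes at some nonzero $x\in\ker B$. Then $Ax$ annihilates $\ker B$, so $Ax=-B^T\mu$ for some $\mu$. Hence $\mathbb A(x,\mu)=0$.

(b) The first bound is (P). For the second, we may therefore assume $h_2<h$. Let $I_2$ be nodal interpolation into $\Lambda_h$. By (P),
$$|v-Pv|_1=|(I-P)(v-I_2v)|_1\lesssim|v-I_2v|_1.$$
On an immersed cell $K$ contained in one background cell $T$, interpolation and inverse estimates give
$$\|\nabla(v-I_2v)\|_{\infty,K}\lesssim(h_2/h)\|\nabla v\|_{\infty,T}.$$
On any other immersed cell, the left side is $O(\|\nabla v\|_{\infty,K})$. These other cells lie within distance $h_2$ of the background faces, so they cover a fraction $O(h_2/h)$ of each background cell.

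Since $\sum_Th^d\|\nabla v\|_{\infty,T}^2\lesssim|v|_{1,\Omega}^2$, we obtain $|v-Pv|_1^2\lesssim(h_2/h)|v|_{1,\Omega}^2$. The triangle inequality gives the bound on $\omega$, and the bounds on $\gamma$ follow from its definition.

(c) Let $\chi$ be the hat function of an interior vertex, extended by zero to $\Omega$. It is piecewise smooth but not $C^1$ near that vertex. So the distribution $\Delta\chi$ on $\Omega_2$ does not belong to $\Lambda_h$.

The functional $z\mapsto(\nabla\chi,\nabla z)$ on $C_c^\infty(\Omega_2)$ is therefore not a linear combination of the functionals $(\chi_k,\cdot)$. Hence there is $z\in C_c^\infty(\Omega_2)$ with $Pz=0$ and $(\nabla\chi,\nabla z)<0$.

For small $\delta>0$, the function $u=\chi+\delta z\in H_0^1(\Omega)$ satisfies $Pu=\chi$ and $|u|_{1,\Omega}<|\chi|_1$. Approximating $u$ in $H_0^1(\Omega)$ by elements of $V_h$ gives $\omega>1$ for small $h$. ∎
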